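# A short proof of the scattering theorem for an asymptotically straight leaky curve, with asymptotic completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=-\Delta-\alpha\delta_\Gamma$ in the plane, where $\Gamma$ is an infinite curve with two asymptotes. Dittrich's theorem states that the spectrum of $H$ in $(-\alpha^2/4,0)$ is absolutely continuous apart from a discrete set of eigenvalues, and that the wave operators for motion along the asymptotes exist. We derive both statements from three elementary lemmas, by the Enss method. The proof works under weaker hypotheses. It also shows that the wave operators are complete, which Dittrich left open.

## 1. The result

Fix $\alpha>0$ and put $\beta=\alpha/2$ and $I=(-\beta^2,0)$. Let $\Gamma:\mathbb R\to\mathbb R^2$ be a $C^1$ curve with $|\Gamma'|=1$. Its two ends are $\gamma_1(s)=\Gamma(s)$ and $\gamma_2(s)=\Gamma(-s)$, $s\ge0$. Our only further hypothesis is the following.

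**(A)** There are points $a_1,a_2$, unit vectors $e_1\ne e_2$ and a number $\mu>1$ such that
$$
\gamma_j(s)=a_j+se_j+\nu_j(s),\qquad |\nu_j(s)|^{1/2}+|\nu_j'(s)|^2=O(s^{-\mu})\quad(s\to\infty).
$$

We may and do assume $\mu\le2$. Let $H$ be the self-adjoint operator in $\mathcal H=L^2(\mathbb R^2)$ defined by the form
$$
q(\varphi,\psi)=\int_{\mathbb R^2}\nabla\bar\varphi\cdot\nabla\psi-\alpha\int_{\mathbb R}(\bar\varphi\psi)(\Gamma(s))\,ds,\qquad \varphi,\psi\in H^1(\mathbb R^2),
$$
and let $\mathcal H_{\rm ac}$ be its absolutely continuous subspace. Define $q_j$ and $H_j$ in the same way, with $\Gamma$ replaced by the line $a_j+\mathbb Re_j$. Let $P_j^+$ and $P_j^-$ be the spectral projections of the momentum $-ie_j\cdot\nabla$ for $(0,\infty)$ and $(-\infty,0)$. The four wave operators are
$$
\Omega_j^\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}P_j^\pm e^{-itH_j}1_I(H_j),\qquad j=1,2.
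$$

**Theorem.** *Assume (A). Then:*

(a) *The wave operators $\Omega_j^\pm$ exist.*

(b) *$[-\beta^2,\infty)\subset\sigma_{\rm ac}(H)$. In particular, $I\subset\sigma_{\rm ac}(H)$.*

(c) *$\sigma_{\rm sc}(H)\cap I=\emptyset$. Every compact subinterval of $I$ contains only finitely many eigenvalues of $H$, counted with multiplicity.*

(d) *For either sign, $\operatorname{Ran}\Omega_1^\pm\oplus\operatorname{Ran}\Omega_2^\pm=1_I(H)\mathcal H_{\rm ac}$, and the sum is orthogonal.*

### Previous results

The general theory of such operators is due to Brasche, Exner, Kuperin and Šeba [3]. Exner and Ichinose [11] studied the bound states of asymptotically straight curves. Exner and Kondej proved existence and completeness of wave operators for compact deformations of a straight line, in the plane [12] and in three dimensions [13]. Similar geometries, with bounded coefficients in place of a $\delta$-interaction, are studied in [2, 10].

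For curves with two different asymptotes, the best result I know, and the only proof, is Dittrich's [8, Theorems 7.1 and 8.1]. It consists of (a), the inclusion $I\subset\sigma_{\rm ac}(H)$, and (c) without the assertion on multiplicity.

His hypotheses imply (A). In his notation, $e_1=v_+$ and $e_2=-v_-$, and $\Omega_1^+,\Omega_1^-,\Omega_2^+,\Omega_2^-$ are $\Omega^{(+)}_{out},\Omega^{(+)}_{in},\Omega^{(-)}_{out},\Omega^{(-)}_{in}$. His Assumption 1 requires that $M_j(s)=\sup_{r\ge s}|\nu_j'(r)|$ satisfy $\int^\infty s^{2\delta}M_j(s)^2ds<\infty$ for some $\delta>3$. By Cauchy–Schwarz, $\int_s^\infty M_j=O(s^{-5/2})$. So $\nu_j$ has a limit, which is absorbed into $a_j$ as in [8], and then
$$
|\nu_j(s)|+|\nu_j'(s)|\le\int_s^\infty M_j+\int_{s-1}^sM_j=O(s^{-5/2}).
$$
His Assumption 2 is $|\Gamma(s)-\Gamma(r)|\ge\rho|s-r|$ for some $\rho>0$. It forces $e_1\neq e_2$, since otherwise $\Gamma(s)-\Gamma(-s)$ would be bounded. Thus (A) holds with $\mu=5/4$, and our theorem contains both of his.

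### What is new

The main contribution is the short proof. The argument in [8] has three separate parts:

- Weyl sequences in curvilinear coordinates, which use a description of the operator domain;
- a limiting absorption principle, developed in eighteen lemmas from a Krein-type resolvent formula;
- five trace-class estimates for Bessel kernels, with extensions of the Pearson and Kuroda–Birman theorems.

Here all of this is replaced by one commutator computation, one estimate for free motion on the line, and Cook's integral. Beyond textbook analysis (the spectral theorem, Rellich's theorem, Stone–Weierstrass), we use only the spectrum of the one-dimensional $\delta$-well.

The statement is also stronger. Completeness (d) and finite multiplicity are new. The curve need only be $C^1$ rather than $C^3$, it may intersect itself, and the curvature conditions (Assumptions 3 and 4 of [8]) are dropped.

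The method is that of Enss [9], in the compact-operator form developed by Mourre [14], Davies [6] and Perry [15]. Conical partitions of unity are standard in many-body theory [5, Chapter 3]. The use of a different comparison operator at each end is familiar from Davies and Simon [7].

## 2. Setup

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. Let $\mathcal H^{\pm1}$ be the Sobolev spaces $H^{\pm1}(\mathbb R^2)$, with norms $\|\cdot\|_{\pm1}$. Unmarked norms are $L^2$ norms or the corresponding operator norms. For bounded operators between $L^2$ spaces, $S\equiv S'$ means that $S-S'$ is compact.

**Coordinates.** When working with the end $j$, we use Cartesian coordinates $(x,y)$ with origin $a_j$ and $x$-axis along $e_j$. The first coordinate of $\gamma_j(s)$ is $s+o(1)$, and its derivative tends to $1$. So a tail of $\gamma_j$ is a graph $y=b(x)$, $x\ge X_0>0$, and (A) gives
$$
|b(x)|^{1/2}+b'(x)^2\le Cx^{-\mu}.\tag{1}
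$$

**The form.** For $w\in H^1(\mathbb R)$ and $y\in\mathbb R$, the fundamental theorem of calculus gives
$$
|w(y)|^2\le\|w\|\,\|w'\|,\qquad |w(y)-w(0)|\le|y|^{1/2}\|w'\|.\tag{2}
$$
The curve $\Gamma$ is a finite union of arcs, each a Lipschitz graph in suitable Cartesian coordinates. Integrating the first inequality along each graph gives
$$
\int_{\mathbb R}|\psi(\Gamma(s))|^2ds\le C\|\psi\|\,\|\psi\|_1.\tag{3}
$$
Hence $q(\psi,\psi)+\kappa\|\psi\|^2$ is comparable to $\|\psi\|_1^2$ for large $\kappa$. In particular $q$ is closed and bounded below. It also follows that $H$ extends to a bounded map $\mathcal H^1\to\mathcal H^{-1}$, that its resolvent is bounded from $\mathcal H^{-1}$ to $\mathcal H^1$, and that $e^{itH}$ is a uniformly bounded, strongly continuous group on $\mathcal H^{\pm1}$. The same holds for $H_j$.

**The straight line.** The operator $-d^2/dy^2-\alpha\delta(y)$ has the simple eigenvalue $-\beta^2$, with normalized eigenfunction $\phi_0(y)=\sqrt\beta\,e^{-\beta|y|}$. The rest of its spectrum is $[0,\infty)$; see [1, Chapter I.3]. On $L^2(\mathbb R)$ put
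$$
p=-i\,d/dx,\qquad h=p^2-\beta^2,\qquad P^\pm=1_{(0,\infty)}(\pm p).
$$
Define an isometry $U_j:L^2(\mathbb R)\to\mathcal H$ by $(U_ju)(x,y)=u(x)\phi_0(y)$. Separation of variables gives $H_jU_j=U_jh$, $P_j^\pm U_j=U_jP^\pm$, and
$$
f(H_j)=U_jf(h)U_j^*\quad\text{for bounded Borel $f$ vanishing outside $I$.}\tag{4}
$$

**A partition of unity.** Put $n=e_1-e_2$ and $d=1-e_1\cdot e_2>0$, so that $n\cdot e_1=d$ and $n\cdot e_2=-d$. Choose a smooth $\eta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,-d/2]$ and to $1$ on $[d/2,\infty)$. For $z\in\mathbb R^2$ set
$$
\chi_1(z)=\eta\big(n\cdot z/\langle z\rangle\big),\qquad \chi_2=1-\chi_1.
$$
Then $\nabla\chi_j\to0$ at infinity. Far from the origin, $\chi_j$ equals $1$ in directions near $e_j$ and $0$ in directions near $-e_j$. So, after enlarging $X_0$, there is $\varepsilon>0$ such that in the coordinates of the end $j$,
$$
\chi_j(x,y)=1_{x>0}\qquad\text{whenever } |x|\ge X_0,\ |y|\le\varepsilon|x|.\tag{5}
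$$
Enlarging $X_0$ again, we have $\chi_j=1$ on the tail of $\gamma_j$. Consequently $\chi_j=0$ on the tail of the other end. Finally, put
$$
J_j=\chi_jU_j .
$$

## 3. Three lemmas

The first lemma contains all the geometry. For $u\in H^1(\mathbb R)$ put
$$
N(u)=\|\langle x\rangle^{-\mu}u\|+\|\langle x\rangle^{-\mu}u'\|.
$$

**Lemma 1.** *The operator $T_j=H\chi_j-\chi_jH_j:\mathcal H^1\to\mathcal H^{-1}$ is compact, and*
$$
\|T_jU_ju\|_{-1}\le C\,N(u),\qquad u\in H^1(\mathbb R).\tag{6}
$$

*Proof.* Write $\chi=\chi_j$ and fix $X\ge X_0$. For $\varphi,\psi\in\mathcal H^1$,
$$
(\varphi,T_j\psi)=q(\varphi,\chi\psi)-q_j(\chi\varphi,\psi)=A-\alpha B-\alpha D,
$$
where
$$
\begin{aligned}
A&=\int_{\mathbb R^2}\nabla\chi\cdot(\psi\nabla\bar\varphi-\bar\varphi\nabla\psi),\\
B&=\int_{\Gamma_X}\chi\bar\varphi\psi\,ds-\int_{-X}^X(\chi\bar\varphi\psi)(x,0)\,dx,\\
D&=\int_X^\infty\Big[(\bar\varphi\psi)(x,b(x))\sqrt{1+b'(x)^2}-(\bar\varphi\psi)(x,0)\Big]dx.
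\end{aligned}
$$
Here $\Gamma_X$ is the compact arc that remains after removing the part $x>X$ of the tail of $\gamma_j$, where $\chi=1$, and the tail of the other end, where $\chi=0$.

Choose $\zeta\in C_c^\infty(\mathbb R^2)$ equal to $1$ on the two compact arcs occurring in $B$. By (3) and its analogue for the line,
$$
|B|\le C\|\varphi\|_1\,\|\zeta\psi\|^{1/2}\|\zeta\psi\|_1^{1/2}.\tag{7}
$$
By (2), (1) and $\sqrt{1+b'^2}-1\le b'^2$,
$$
|D|\le C\int_X^\infty x^{-\mu}\,\|\varphi(x,\cdot)\|_{H^1(\mathbb R)}\|\psi(x,\cdot)\|_{H^1(\mathbb R)}\,dx,\tag{8}
$$
with $C$ independent of $X$.

By Rellich's theorem, the maps $\psi\mapsto\psi\nabla\chi$ and $\psi\mapsto\zeta\psi$ are compact from $\mathcal H^1$ to $L^2$. So the forms $A$ and, by (7), $B$ define compact operators $\mathcal H^1\to\mathcal H^{-1}$. By (8), the operator defined by $D$ has norm $O(X^{-\mu})$. Letting $X\to\infty$ shows that $T_j$ is compact.

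For (6), take $X=X_0$ and $\psi=U_ju$. Then (8) gives $|D|\le C\|\varphi\|_1N(u)$. We have $\langle x\rangle\le C\langle y\rangle$ on the support of $\zeta$ and, by (5), on the support of $\nabla\chi$. On these sets, therefore,
$$
|\psi|+|\nabla\psi|\le C\langle x\rangle^{-\mu}\big(|u(x)|+|u'(x)|\big)\,\langle y\rangle^\mu e^{-\beta|y|}.
$$
Hence $|A|+|B|\le C\|\varphi\|_1N(u)$ as well. ∎

The second lemma concerns only free motion on the line. For $g\in C_c^\infty((0,\infty))$, extended by zero, and $\ell\in\mathbb R$, define the outgoing $(+)$ and incoming $(-)$ operators
$$
F^\pm=F^\pm_{g,\ell}=g(\pm p)1_{x>\ell}+g(\mp p)1_{x<\ell}.
$$
Note that $F^++F^-=g(|p|)$. For either sign, both $g(p)$ and $g(-p)$ are strong limits of $F^\pm_{g,\ell}$ as $\ell$ tends to $+\infty$ or $-\infty$. So for either sign, the ranges of the operators $F^\pm_{g,\ell}$ span a dense subspace of $L^2(\mathbb R)$.

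**Lemma 2.**

(i) *$N(e^{-ith}F^\pm u)\le C_{g,\ell}\langle t\rangle^{-\mu}\|u\|$ for $\pm t\ge0$.*

(ii) *Let $m\in L^\infty(\mathbb R)$. If $m(x)\to0$ as $x\to+\infty$, then $me^{-ith}P^\pm\to0$ strongly as $t\to\pm\infty$. If $m(x)\to0$ as $x\to-\infty$, then $me^{-ith}P^\mp\to0$ strongly as $t\to\pm\infty$.*

*Proof.* Reflection reverses the signs of $x$ and $p$, and complex conjugation reverses those of $p$ and $t$. So it suffices to treat $t\ge0$, with $G=g(p)1_{x>\ell}$ in place of $F^\pm$ in (i), and with $P^+$ in (ii).

Choose $c>0$ with $\operatorname{supp}g\subset[c,\infty)$. The operator $e^{-ith}g(p)$ is convolution with
$$
k_t(r)=\frac{e^{it\beta^2}}{2\pi}\int e^{i(r\xi-t\xi^2)}g(\xi)\,d\xi.
$$
For $t\ge1$, $r\le ct$ and $\xi\ge c$, we have $2t\xi-r\ge2ct-r\ge ct$. Hence $(2t\xi-r)^{-1}$ and each of its $\xi$-derivatives are $O((2ct-r)^{-1})$. Three integrations by parts give $|k_t(r)|\le C(2ct-r)^{-3}$. By Young's inequality,
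$$
\|1_{x<\ell+ct}\,e^{-ith}G\|\le\int_{-\infty}^{ct}|k_t(r)|\,dr\le Ct^{-2}.
$$
Thus, for every bounded $m$ and $t\ge1$,
$$
\|me^{-ith}G\|\le C\Big(t^{-2}\|m\|_\infty+\sup_{x\ge\ell+ct}|m(x)|\Big).
$$
This proves (ii), because the ranges of the operators $G$ span a dense subspace of $\operatorname{Ran}P^+$. For (i), take $m=\langle x\rangle^{-\mu}$ and apply the bound to both $g(\xi)$ and $\xi g(\xi)$. For $0\le t\le1$, (i) is trivial. ∎

The third lemma is Cook's argument [4], carried out in operator norm.

**Lemma 3.** *The limits $W_j^\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}J_je^{-ith}$ exist, and*
$$
W_j^\pm F^\pm\equiv J_jF^\pm .
$$
*Moreover, $f(H)W_j^\pm=W_j^\pm f(h)$ for bounded Borel $f$, and $\operatorname{Ran}W_j^\pm\subset\mathcal H_{\rm ac}$.*

*Proof.* We have $HJ_j-J_jh=T_jU_j$ on the domain of $h$. Differentiation in $\mathcal H^{-1}$ therefore gives
$$
K(t):=e^{itH}J_je^{-ith}F^\pm-J_jF^\pm=i\int_0^te^{i\tau H}\,T_jU_j\,e^{-i\tau h}F^\pm\,d\tau.
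$$
Since $g$ has compact support, $e^{-i\tau h}F^\pm:L^2(\mathbb R)\to H^1(\mathbb R)$ is uniformly bounded and norm continuous in $\tau$. Since $T_j$ is compact, the integrand is a norm continuous family of compact operators $L^2(\mathbb R)\to\mathcal H^{-1}$. By (6) and Lemma 2(i), its norm is $O(\langle\tau\rangle^{-\mu})$ for $\pm\tau\ge0$, which is integrable.

So, as operators into $\mathcal H^{-1}$, the $K(t)$ are compact and converge in norm as $t\to\pm\infty$. By their definition they are uniformly bounded as operators into $\mathcal H^1$. The inequality $\|\psi\|^2\le\|\psi\|_1\|\psi\|_{-1}$ now shows that they are also compact and norm convergent as operators into $\mathcal H$.

Thus $W_j^\pm$ exists on the range of each $F^\pm_{g,\ell}$, hence everywhere by density, and $(W_j^\pm-J_j)F^\pm$ is compact. The definition gives $e^{itH}W_j^\pm=W_j^\pm e^{ith}$, which implies the stated intertwining relation. In particular, $1_Z(H)W_j^\pm=W_j^\pm1_Z(h)=0$ for every Borel set $Z$ of Lebesgue measure zero. This is the last assertion. ∎

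## 4. Proof of the theorem

### (a) Existence

For $w\in L^2(\mathbb R)$ we have $\|(1-\chi_j)U_jw\|=\|m_1w\|$ and $\|\chi_jU_jw\|=\|m_0w\|$, where
$$
m_1(x)=\|(1-\chi_j(x,\cdot))\phi_0\|,\qquad m_0(x)=\|\chi_j(x,\cdot)\phi_0\|.
$$
By (5), $m_1$ tends to $0$ at $+\infty$ and $m_0$ tends to $0$ at $-\infty$. Lemma 2(ii) gives
$$
(1-\chi_j)U_je^{-ith}P^\pm\to0,\qquad \chi_jU_je^{-ith}P^\mp\to0\tag{9}
$$
strongly as $t\to\pm\infty$. Consequently
$$
W_j^\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}U_je^{-ith}P^\pm.\tag{10}
$$
By (4), $P_j^\pm e^{-itH_j}1_I(H_j)=U_je^{-ith}P^\pm1_I(h)U_j^*$. So $\Omega_j^\pm$ exists, and
$$
\Omega_j^\pm=W_j^\pm1_I(h)U_j^*.\tag{11}
$$

### (b) The absolutely continuous spectrum

By (10), $W_1^+$ is isometric on $\operatorname{Ran}P^+$. By the intertwining relation, a part of $H$ is therefore unitarily equivalent to multiplication by $\xi^2-\beta^2$ in $L^2(0,\infty)$. This operator has absolutely continuous spectrum $[-\beta^2,\infty)$.

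### (c) The singular spectrum

By Lemma 1, the operators
$$
\chi_j(H_j\pm i)^{-1}-(H\pm i)^{-1}\chi_j=(H\pm i)^{-1}T_j(H_j\pm i)^{-1}
$$
are compact. The functions $f\in C_0(\mathbb R)$ with $f(H)\chi_j\equiv\chi_jf(H_j)$ thus form a closed subalgebra containing $(\lambda\pm i)^{-1}$. By Stone–Weierstrass, it is all of $C_0(\mathbb R)$.

Now let $f\in C_c^\infty(I)$ be real. Put $g(\xi)=f(\xi^2-\beta^2)$ for $\xi>0$. Then $g\in C_c^\infty((0,\infty))$, and $f(h)=F^++F^-$ with $F^\pm=F^\pm_{g,0}$. Using $\chi_1+\chi_2=1$, then (4), then Lemma 3, we obtain the key formula
$$
f(H)\equiv\sum_{j}\chi_jf(H_j)=\sum_jJ_j(F^++F^-)U_j^*\equiv\sum_{j}\big(W_j^+F^++W_j^-F^-\big)U_j^*.\tag{12}
$$

Let $Q$ be the orthogonal projection onto $\mathcal H_{\rm ac}^\perp$. Since $QW_j^\pm=0$, (12) shows that $Qf(H)$ is compact. Given a compact interval $I_0\subset I$, choose $f=1$ on $I_0$. Then $Q1_{I_0}(H)=Qf(H)1_{I_0}(H)$ is a compact projection, so it has finite rank. The singular spectral subspace of $H$ for $I_0$ is therefore spanned by finitely many eigenvectors. This proves (c), and with it all of Dittrich's theorem.

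### (d) Completeness

We treat the sign $+$. For the other sign, interchange $+$ and $-$ and let $t\to-\infty$.

By (10), $W_j^+1_I(h)$ is a partial isometry. So by (11) and Lemma 3, $\operatorname{Ran}\Omega_j^+=\operatorname{Ran}\big(W_j^+1_I(h)\big)$ is a closed subspace of $1_I(H)\mathcal H_{\rm ac}$. The two ranges are orthogonal: by the definition of $W_1^+$, formula (10) for $W_2^+$, and (9),
$$
(W_1^+u,W_2^+w)=\lim_{t\to+\infty}\big(U_1e^{-ith}u,\ (1-\chi_2)U_2e^{-ith}P^+w\big)=0.
$$

Let $\psi\in1_I(H)\mathcal H_{\rm ac}$ be orthogonal to both ranges. Then $(W_j^+)^*\psi=1_I(h)(W_j^+)^*\psi=0$ for $j=1,2$. Apply the adjoint of (12) to $e^{-itH}\psi$. By the intertwining relation the terms containing $W_j^+$ vanish, leaving
$$
f(H)e^{-itH}\psi=\sum_jU_j(F^-)^*e^{-ith}(W_j^-)^*\psi+Ke^{-itH}\psi
$$
with a fixed compact operator $K$.

Let $t\to+\infty$. The last term tends to zero, since $e^{-itH}\psi\to0$ weakly by the Riemann–Lebesgue lemma. By Lemma 2(i),
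$$
\|(F^-)^*e^{-ith}\langle x\rangle^{-\mu}\|=\|\langle x\rangle^{-\mu}e^{ith}F^-\|\to0 .
$$
As $\langle x\rangle^{-\mu}$ has dense range, $(F^-)^*e^{-ith}\to0$ strongly, so the sum tends to zero too. But the left side has the constant norm $\|f(H)\psi\|$. Hence $f(H)\psi=0$ for every real $f\in C_c^\infty(I)$, and $\psi=1_I(H)\psi=0$. ∎

**Remark.** The proof also avoids a step that fails in the arXiv version of [8]. Lemma 7.9 there, which is used to apply the analytic Fredholm theorem, asserts that multiplication by $(\xi-z)^{-1}$, as a map $H^\delta(\mathbb R)\to H^{-\delta}(\mathbb R)$, continues analytically in $z$ across the real axis. However, for nonzero $w\in C_c^\infty(\mathbb R)$, the function
$$
\lambda\mapsto\operatorname{Im}\big(w,(\xi-\lambda-i0)^{-1}w\big)=\pi|w(\lambda)|^2
$$
is not real analytic. No result of [8] is used above.

## References

1. S. Albeverio, F. Gesztesy, R. Høegh-Krohn, H. Holden, *Solvable Models in Quantum Mechanics*, Springer, 1988.
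2. A. Black, T. Malinovitch, *Scattering for Schrödinger operators with conical decay*, arXiv:2210.10596.
3. J. F. Brasche, P. Exner, Yu. A. Kuperin, P. Šeba, *Schrödinger operators with singular interactions*, J. Math. Anal. Appl. 184 (1994), 112–139.
4. J. M. Cook, *Convergence to the Møller wave-matrix*, J. Math. and Phys. 36 (1957), 82–87.
5. H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon, *Schrödinger Operators, with Application to Quantum Mechanics and Global Geometry*, Springer, 1987.
6. E. B. Davies, *On Enss' approach to scattering theory*, Duke Math. J. 47 (1980), 171–185.
7. E. B. Davies, B. Simon, *Scattering theory for systems with different spatial asymptotics on the left and right*, Comm. Math. Phys. 63 (1978), 277–301.
8. J. Dittrich, *Scattering of particles bounded to an infinite planar curve*, Rev. Math. Phys. 32 (2020), 2050029; arXiv:1912.03958. Numbering and descriptions refer to the arXiv version.
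9. V. Enss, *Asymptotic completeness for quantum mechanical potential scattering. I. Short range potentials*, Comm. Math. Phys. 61 (1978), 285–291.
10. C. L. Epstein, R. Mazzeo, S. Quinn, A. Vasy, *Radiation conditions and uniqueness theorems for open wave-guide networks*, arXiv:2610.20891.
11. P. Exner, T. Ichinose, *Geometrically induced spectrum in curved leaky wires*, J. Phys. A 34 (2001), 1439–1450.
12. P. Exner, S. Kondej, *Scattering by local deformations of a straight leaky wire*, J. Phys. A 38 (2005), 4865–4874.
13. P. Exner, S. Kondej, *Scattering on leaky wires in dimension three*, arXiv:1811.04802.
14. E. Mourre, *Link between the geometrical and the spectral transformation approaches in scattering theory*, Comm. Math. Phys. 68 (1979), 91–94.
15. P. A. Perry, *Mellin transforms and scattering theory. I. Short range potentials*, Duke Math. J. 47 (1980), 187–193.
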